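# Polytope skeleta are maximally expanded: a proof by cutting into simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winter proved that the skeleton of a convex polytope maximizes a Wachspress-weighted variance among all placements of its edge-graph whose edges are no longer, and he determined the equality cases. His proof rests on Izmestiev's theorem, and through it on Minkowski's second inequality and Bol's characterization of equality in that inequality. We give a short, self-contained proof of the full theorem. We cut the polar polytope into simplices, one hyperplane at a time, and observe that each cut increases a certain quadratic form by an explicit sum of squares.

## 1. Introduction

We write $|F|$ for the volume of a polytope $F$ in its own dimension. A point has volume $1$.

Let $P\subset\mathbb R^d$, $d\ge2$, be a convex polytope with vertices $p_1,\dots,p_N$ and edge set $E$, and let $x\in\operatorname{int}P$. The polar polytope
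$$(P-x)^\circ=\{y:\langle p_i-x,y\rangle\le1\text{ for all }i\}$$
has one facet $F_i$ for each vertex $p_i$. The *Wachspress coordinates* $\alpha_i=\alpha_i(x)$ are the positive numbers $|F_i|/\|p_i-x\|$, rescaled to have sum $1$ (see [10, §3.3]). For points $q_1,\dots,q_N\in\mathbb R^e$, the *$\alpha$-expansion* is defined by
$$\|q\|_\alpha^2=\tfrac12\sum_{i,j}\alpha_i\alpha_j\|q_i-q_j\|^2 .$$

The following is the main theorem of [10].

**Theorem 1** (Winter [10, Theorem 3.2]). *If $\|q_i-q_j\|\le\|p_i-p_j\|$ for all $ij\in E$, then*
$$\|q\|_\alpha\le\|p\|_\alpha .$$
*Equality holds if and only if $q$ is an affine image of $p$ and $\|q_i-q_j\|=\|p_i-p_j\|$ for all $ij\in E$.*

### Previous proofs

Winter gives two proofs. One uses a spectral decomposition and the Perron–Frobenius theorem. The other uses semidefinite duality and does not treat equality. Both start from Izmestiev's theorem [5]: the Hessian of the volume of a $d$-polytope, with respect to parallel displacements of its facets, has exactly one positive eigenvalue, and its kernel consists of the translations. Izmestiev derives this through the theory of mixed volumes, from Minkowski's second inequality and Bol's theorem [3] on its equality cases.

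There are simpler routes to the count of positive eigenvalues. Narayanan, Shah and Srivastava [6] use log-concavity of volume and approximation by simple polytopes. One can also use the Bochner method of Shenfeld and van Handel [7]. However, passing to a limit does not control the kernel, which is needed for the equality case of Theorem 1. The kernel can be obtained from Bol's theorem or from the general theory of extremals in [8]. As recently as September 2026, Winter [11] identifies Minkowski's second inequality and Bol's condition as the ingredients left hidden in the use of Izmestiev's theorem.

### What is new

The contribution of this paper is the proof. A single finite induction gives both the inequality and its equality case, directly for arbitrary polytopes. It uses no mixed volumes, Brunn–Minkowski-type inequality, eigenvalues, approximation, or differentiation of volume.

Apart from basic facts about faces and polarity, we need only two elementary identities. If a polytope $C$ of dimension $k\ge1$ has facets $G$, with outer unit normals $\nu_G$ and signed distances $c_G$ from a point of its affine hull, then
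$$\sum_G|G|\,\nu_G=0,\qquad \sum_G|G|\,c_G=k\,|C|. \tag{1}$$
The second is the formula for the volume as a sum of pyramids. The first follows from it by moving the point.

The key step is the cutting identity (5) below. The choice of speed for the cutting hyperplane is an infinitesimal version of the device in Hadwiger and Ohmann's proof of the Brunn–Minkowski inequality [4]. The dissection lemma is due to Tverberg [9]. For polygons, the signature of the quadratic form was computed by induction on the number of sides by Bavard and Ghys [2]. To my knowledge, the argument given here has not appeared before.

Sections 2 and 3 contain the complete proof of Theorem 1. Section 4 recovers Izmestiev's theorem and the three principal rigidity results of [10].

## 2. A quadratic form and its behavior under cuts

Let $K\subset\mathbb R^d$ be any $d$-polytope, with facets $F_i$ and outer unit normals $n_i$. Write $i\sim j$ if $F_{ij}=F_i\cap F_j$ is a *ridge*, that is, a face of dimension $d-2$. Let $\theta_{ij}\in(0,\pi)$ be the interior dihedral angle there, so that $\langle n_i,n_j\rangle=-\cos\theta_{ij}$. As a facet of $F_i$, the ridge $F_{ij}$ has outer unit normal
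$$\nu_{ij}=\frac{n_j+n_i\cos\theta_{ij}}{\sin\theta_{ij}}. \tag{2}$$

Assign a real number $h_i$ to each facet, and think of it as the speed at which the facet moves outward. Call $h$

- *balanced* if $\sum_i|F_i|h_i=0$;
- a *translation* if there is a vector $u$ with $h_i=\langle u,n_i\rangle$ for all $i$.

Define
$$Q_K(h)=\sum_{\text{ridges }F_{ij}}|F_{ij}|\,B_{\theta_{ij}}(h_i,h_j),\qquad B_\theta(a,b)=\frac{2ab+(a^2+b^2)\cos\theta}{\sin\theta}.$$
(This is the second variation of the volume, but we do not use that fact.) Grouping the terms by facets gives
$$Q_K(h)=\sum_i h_i\sum_{j\sim i}|F_{ij}|\,\frac{h_j+h_i\cos\theta_{ij}}{\sin\theta_{ij}}. \tag{3}$$

*Every translation is balanced and has $Q_K(h)=0$.* The first claim is (1) for $K$. For the second, the inner sum in (3) equals $\langle u,\sum_{j\sim i}|F_{ij}|\nu_{ij}\rangle$, which vanishes by (1) for $F_i$.

**Proposition 2.** *If $h$ is balanced, then $Q_K(h)\le0$, with equality only if $h$ is a translation.*

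A *cut* divides one polytope into two by a hyperplane that meets its interior.

**Lemma 3** (Tverberg). *Every polytope can be divided into simplices by finitely many successive cuts.*

*Proof* (compare [1]). We use induction on the dimension. A segment is already a simplex. In dimension $d\ge2$, fix an interior point $o$. For each ridge in turn, take the hyperplane spanned by $o$ and that ridge, and cut every current piece whose interior it meets.

These hyperplanes contain the side facets of the pyramids $\operatorname{conv}(\{o\}\cup F_i)$. So each resulting piece lies in one such pyramid and is carved out of it by hyperplanes through $o$. It is therefore itself a pyramid with apex $o$. Cut its base into simplices by induction, and extend each of these cuts through $o$. ∎

*Proof of Proposition 2.* For a simplex, the balanced vectors form a space of dimension $d$, and so do the translations. Hence every balanced vector is a translation, and the proposition holds.

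By Lemma 3, it now suffices to prove the proposition for $K$, assuming it for the two parts $K^+,K^-$ of a cut by a hyperplane $H$. Let $S=K\cap H$, and let $n_0$ be the outer unit normal of $K^+$ at $S$.

**Step 1: balance both parts.** Each facet of $K^\pm$ other than $S$ lies in a facet of $K$ and inherits its speed. Give $S$ the speed $s$ in $K^+$ and $-s$ in $K^-$, and call the resulting vectors $h^+$ and $h^-$. Choose $s$ so that $h^+$ is balanced. Since $h$ is balanced, so is $h^-$.

**Step 2: compare the forms.** We compute
$$D=Q_{K^+}(h^+)+Q_{K^-}(h^-)-Q_K(h)$$
ridge by ridge. Ridges not contained in $H$ contribute nothing, because their angles and speeds are unchanged and their volumes add up.

The remaining ridges of $K^\pm$ are the facets $G$ of $S$. Along $G$, the section $S$ meets a facet $F_i$ of $K$ at an angle $\beta$ in $K^+$, and a facet $F_j$ of $K$ at an angle $\gamma$ in $K^-$. There are two cases.

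*(a) $i=j$.* Then $G$ is not a ridge of $K$, and $\gamma=\pi-\beta$. The contribution to $D$ is $|G|$ times
$$B_\beta(h_i,s)+B_{\pi-\beta}(h_i,-s)=0. \tag{4}$$

*(b) $i\ne j$.* Then $G$ is the ridge $F_{ij}$ of $K$, with angle $\theta=\beta+\gamma<\pi$. Each ridge of $K$ contained in $H$ occurs exactly once in this way. The contribution to $D$ is $|G|$ times
$$B_\beta(h_i,s)+B_\gamma(h_j,-s)-B_\theta(h_i,h_j)=\frac{(s\sin\theta+h_i\sin\gamma-h_j\sin\beta)^2}{\sin\beta\,\sin\gamma\,\sin\theta}. \tag{5}$$
To verify (5), compare coefficients. The mixed terms agree by inspection. The coefficients of $s^2$, $h_i^2$ and $h_j^2$ agree because
$$\cot\beta+\cot\gamma=\frac{\sin\theta}{\sin\beta\sin\gamma},\quad \cot\beta-\cot\theta=\frac{\sin\gamma}{\sin\beta\sin\theta},\quad \cot\gamma-\cot\theta=\frac{\sin\beta}{\sin\gamma\sin\theta}.$$

The denominator in (5) is positive, so $D\ge0$. Therefore
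$$Q_K(h)\le Q_{K^+}(h^+)+Q_{K^-}(h^-)\le0 .$$

**Step 3: equality.** Suppose $Q_K(h)=0$. Then $h^+$ and $h^-$ are translations, say by $u^+$ and $u^-$, and every square in (5) vanishes. We show that $z=u^+-u^-$ is zero.

First, $\langle z,n_0\rangle=s-s=0$. Next, $\langle z,n_j\rangle=0$ for every facet $G$ of $S$, where $j$ is as in Step 2. In case (a) this holds because $\langle u^+,n_j\rangle=h_j=\langle u^-,n_j\rangle$. In case (b), suitable orthonormal coordinates in the plane normal to $G$ give
$$n_0=(0,-1),\qquad n_i=(-\sin\beta,\cos\beta),\qquad n_j=(-\sin\gamma,-\cos\gamma).$$
Hence $n_0\sin\theta+n_i\sin\gamma=n_j\sin\beta$, and the vanishing of (5) reads
$$0=\langle u^+,\,n_0\sin\theta+n_i\sin\gamma\rangle-\langle u^-,n_j\rangle\sin\beta=\langle z,n_j\rangle\sin\beta .$$

So $z$ is parallel to $H$ and to every facet of $S$, which means that $S+\mathbb Rz=S$. Since $S$ is bounded, $z=0$. Thus $h$ is the translation by $u^+=u^-$. ∎

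## 3. Proof of Theorem 1

The expansion is invariant under translation, so we may assume $x=0$ and $\sum_i\alpha_iq_i=0$.

Let $K=P^\circ$ and $r_i=1/\|p_i\|$. The facet $F_i$ has outer unit normal $n_i=r_ip_i$ and lies in the hyperplane $\langle n_i,\cdot\rangle=r_i$. Moreover, $i\sim j$ exactly when $ij\in E$. Put $Z=\sum_ir_i|F_i|$, so that $\alpha_i=r_i|F_i|/Z$. By (1),
$$\sum_i\alpha_ip_i=\frac1Z\sum_i|F_i|\,n_i=0. \tag{6}$$
Define positive edge weights
$$w_{ij}=\frac{r_ir_j|F_{ij}|}{(d-1)Z\sin\theta_{ij}}\qquad(ij\in E).$$

By (2), the pyramid formula (1) for $F_i$, taken from the point $r_in_i$, is
$$\sum_{j\sim i}|F_{ij}|\,\frac{r_j+r_i\cos\theta_{ij}}{\sin\theta_{ij}}=(d-1)|F_i| .$$
Given $f\in\mathbb R^N$, substitute $h_i=r_if_i$ in (3) and write $h_j=r_jf_i+r_j(f_j-f_i)$. This gives
$$\frac{Q_K(h)}{(d-1)Z}=\sum_if_i\Big(\alpha_if_i+\sum_{j\sim i}w_{ij}(f_j-f_i)\Big)=\sum_i\alpha_if_i^2-\sum_{ij\in E}w_{ij}(f_i-f_j)^2. \tag{7}$$

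The vector $h$ is balanced exactly when $\sum_i\alpha_if_i=0$. It is a translation exactly when $f_i=\langle u,p_i\rangle$ for some $u$. Section 2 therefore gives
$$\sum_i\alpha_if_i=0\quad\Longrightarrow\quad\sum_i\alpha_if_i^2\le\sum_{ij\in E}w_{ij}(f_i-f_j)^2, \tag{8}$$
with equality if and only if $f_i$ is a linear function of $p_i$.

Expanding the squares shows that $\|q\|_\alpha^2=\sum_i\alpha_i\|q_i\|^2-\|\sum_i\alpha_iq_i\|^2$, and likewise for $p$. Applying (8) to each coordinate of $q$, and its equality case to each coordinate of $p$, we obtain
$$\|q\|_\alpha^2=\sum_i\alpha_i\|q_i\|^2\le\sum_{ij\in E}w_{ij}\|q_i-q_j\|^2\le\sum_{ij\in E}w_{ij}\|p_i-p_j\|^2=\sum_i\alpha_i\|p_i\|^2=\|p\|_\alpha^2 .$$

The first inequality is an equality exactly when $q$ is a linear image of $p$. Since both configurations have $\alpha$-barycenter $0$, this is the same as being an affine image. The second inequality is an equality exactly when all edge lengths agree, because all $w_{ij}$ are positive. ∎

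## 4. Consequences

Nothing in this section is needed for Theorem 1.

**Izmestiev's theorem.** Let $M$ be the symmetric matrix of the quadratic form (7) in $f$. It has entries $w_{ij}$ on edges, zeros elsewhere off the diagonal, and row sums $\alpha_i$. This is the normalized Izmestiev matrix of [10].

The splitting $\mathbb R^N=\mathbb R\mathbf 1\oplus\alpha^\perp$ is $M$-orthogonal, and $\mathbf 1^{\top}M\mathbf 1=1$. By (8), the form is negative semidefinite on $\alpha^\perp$ and vanishes there exactly on the vectors $(\langle u,p_i\rangle)_i$. So $M$ has exactly one positive eigenvalue, and these vectors form its $d$-dimensional kernel.

**Affine reconstruction.** Suppose two polytopes have the same edge-graph and edge lengths, and have interior points with the same Wachspress coordinates. Theorem 1, applied in both directions, shows that their expansions are equal. Hence they are affinely equivalent.

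**Rigidity.** We finally derive the three rigidity theorems of [10, §4]. We follow Winter's strategy, but avoid extending the Wachspress coordinates to the boundary.

**Corollary 4** (Winter). *Suppose that $\|q_i-q_j\|\le\|p_i-p_j\|$ for all $ij\in E$ and $\|q_i\|\ge\|p_i\|$ for all $i$. Then $q_i=Tp_i$ for a linear isometry $T$ in each of the following cases.*

1. *$P=-P$, and $q_j=-q_i$ whenever $p_j=-p_i$.*
2. *$e=d$ and $\|q_i-p_i\|\le\varepsilon$ for all $i$, where the closed ball of radius $\varepsilon$ about $0$ lies in $\operatorname{int}P$.*
3. *The $q_i$ are the corresponding vertices of a combinatorially equivalent polytope $P'\subset\mathbb R^d$ with $0\in\operatorname{int}P'$.*

*Proof.* By (6), we have $\sum_i\alpha_i(x)p_i=x$ for all $x\in\operatorname{int}P$. The polar $(P-x)^\circ$ has a fixed combinatorial type and its vertices depend continuously on $x$. So $\phi(x)=\sum_i\alpha_i(x)q_i$ is continuous on $\operatorname{int}P$.

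It suffices to find a zero $x$ of $\phi$. Indeed, with $\alpha=\alpha(x)$, Theorem 1 then gives
$$\sum_i\alpha_i\|p_i\|^2\le\sum_i\alpha_i\|q_i\|^2=\|q\|_\alpha^2\le\|p\|_\alpha^2=\sum_i\alpha_i\|p_i\|^2-\|x\|^2 .$$
Hence $x=0$, all vertex norms and edge lengths agree, and $q_i=Tp_i$ for an affine map $T$. This map is linear because $T(0)=\phi(0)=0$. The vector $(T^\top T-I)p_i$ is then orthogonal to $p_i$ and to all its neighbors $p_j$. These span $\mathbb R^d$, so the vector is zero for every $i$. Thus $T^\top T=I$.

In case 1, antipodal vertices have equal coordinates $\alpha_i(0)$, so $\phi(0)=0$.

In case 2, the map $x\mapsto x-\phi(x)=\sum_i\alpha_i(x)(p_i-q_i)$ sends the ball to itself. By Brouwer's theorem it has a fixed point, which is a zero of $\phi$.

In case 3, let $\alpha'$ denote the Wachspress coordinates of $P'$. For $y\in\operatorname{int}P'$ put $\psi(y)=\sum_i\alpha_i'(y)p_i\in\operatorname{int}P$, and suppose that $\rho=\phi\circ\psi$ has no zero. For $0<t<1$, send $y\in tP'$ to the boundary point of $tP'$ on the ray from $0$ through $-\rho(y)$. Brouwer's theorem gives $y_t\in\partial(tP')$ such that $\rho(y_t)$ is a negative multiple of $y_t$. Along some sequence $t\to1$, the points $y_t$ converge to a point in a facet of $P'$. Let $J$ index the vertices of this facet, and let $\ell$ be the linear functional equal to $1$ on it.

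Convex combinations of the vertices of a polytope approach a facet hyperplane exactly when the coefficients of the vertices off that facet tend to zero. So $\alpha_i'(y_t)\to0$ for $i\notin J$. Hence $\psi(y_t)$ approaches the corresponding facet hyperplane of $P$, and $\alpha_i(\psi(y_t))\to0$ for $i\notin J$. It follows that $\ell(\rho(y_t))\to1$. But $\ell(y_t)\to1$ as well, and $\rho(y_t)$ is a negative multiple of $y_t$. This contradiction shows that $\phi$ has a zero. ∎
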